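\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[definition]{Fact}

\newcommand*{\seq}{\subseteq}
\newcommand*{\mm}{\mathfrak{m}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\ga}{\gamma}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\si}{\sigma}
\renewcommand*{\phi}{\varphi}

\begin{document}

\title[Decidability of modules over the algebraic integers]{An elementary proof of the decidability of the theory of modules over the ring of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We will give a short proof, using no model theory of modules beyond the Baur--Monk theorem, that the theory of modules over an effectively given one-dimensional B\'ezout domain with infinite residue fields is decidable.
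\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Our aim is to explain by elementary means why modules over the ring of algebraic integers have a decidable theory. This was discovered by L'Innocente, Puninski and Toffalori. Their theorem \cite[Thm.~3.4]{LPT} gives decidability for every effectively given B\'ezout domain $B$ in which each nonzero prime ideal $P$ is maximal, with $B/P$ infinite and $PB_P$ not finitely generated. We will prove this theorem in full, and the last condition will not be needed.

The proof in \cite{LPT} works in the Ziegler spectrum. It relies on a normal form for pp-formulae over B\'ezout domains \cite{PT}, on the classification of indecomposable pure injective modules over a valuation domain, and on the description of the topology on these modules from \cite{PPT}. L'Innocente and Point \cite{LP} found another route, through quantifier elimination in an expanded language, a more algebraic treatment of valuation domains, and a Feferman--Vaught type theorem. The papers \cite{GLPT}, \cite{GLT} and \cite{Gre} go much further, ending with a criterion for decidability over all Pr\"ufer domains, and their proofs are accordingly longer. The condition on $PB_P$ is already absent from \cite{GLPT} and \cite{LP}, so our contribution is the proof and not the statement.

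The main step is the following. Let $V$ be a rank one valuation domain with field of fractions $Q$. If some $V$-module satisfies finitely many given implications between pp-formulae and violates another one, then so does one of the modules $V/uV$, $V$, $Q/V$, $Q$. To see this we diagonalize two matrices, and then read $u$ off a single descending chain of submodules. To pass from $B_P$ to $B$ we note that a computation asks only finitely many questions about $P$, and that one element of $P$ answers them all. Pure injective modules and the Ziegler spectrum do not appear.

Several ingredients are inherited. Our chain imitates the chain $M[p]\cap Mp^n$ which defines the finite Ulm invariants of an abelian group, and our four kinds of modules are the analogues of the groups in Szmielew's theorem \cite{Szm}. The intervals in Lemma~\ref{table} correspond to those obtained geometrically in \cite[Sect.~2]{LPT}, and our basic sentences correspond to the open sets $\mathcal W_{\lambda,h,g}$ of \cite[Sect.~5]{GLPT}. The first two steps in the proof of Theorem~\ref{main} are standard (see \cite{PPT}, \cite{LPT}). Its last step reuses the observation behind \cite[Lemma~3.3]{LPT}, and uniformity in $P$ is also a theme of \cite{LP}. We include proofs of all these steps.

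\section{Valuation domains}\label{S-val}

Rings are commutative with $1$, and scalars act on the right. For a module $M$ and a scalar $r$ we put $M[r]=\{x\in M\mid xr=0\}$; in particular $M[0]=M$. A \emph{pp-formula} is an existentially quantified finite system of homogeneous linear equations. By an \emph{implication} we mean a sentence $\forall x\,(\phi(x)\to\psi(x))$, where $\phi$ and $\psi$ are pp-formulae.

Throughout this section $V$ is a valuation domain with maximal ideal $\mm\neq 0$, field of fractions $Q$ and valuation $v$, where $v(0)=\infty$. We assume that the value group is archimedean. Thus each nonzero element of $V$ divides a power of any given element of $\mm$.

For $0\neq a\in V$ and $g,h\in\mm$ (possibly zero), the \emph{basic sentence} $[a,g,h]$ says of a module $M$ that
$$
N[h]\seq Ng, \qquad\text{where } N=Ma.
$$

\begin{lemma}\label{normal}
Over $V$ every implication is equivalent to a finite conjunction of basic sentences. These can be computed using field operations and comparisons of values.
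\end{lemma}
\begin{proof}
Moving the quantifiers of $\phi$ to the front, we write the implication as
$$
\forall\bar x\,\bigl(\bar xH=0\ \to\ \exists\bar y\ \ \bar xA=\bar yK\bigr)
$$
for matrices $H,A,K$ over $V$. Gaussian elimination, always pivoting on an entry of least value, gives invertible matrices $X,Y,X',Y'$ over $V$ such that $XHY$ and $X'KY'$ are (rectangular) diagonal. Substituting $\bar xX$ for $\bar x$ and $\bar yX'$ for $\bar y$, we may replace $H,A,K$ by $XHY$, $XAY'$, $X'KY'$.

Let $b_i$ and $c_j$ be the diagonal entries of the new $H$ and $K$, padded with zeros. The sentence now says that $A=(a_{ij})$ maps $\bigoplus_i M[b_i]$ into $\bigoplus_j Mc_j$, that is, $M[b_i]\,a_{ij}\seq Mc_j$ for all $i,j$.

An inclusion $M[b]\,a\seq Mc$ holds in every module if $b$ or $c$ divides $a$. Otherwise $a\neq0$, $b=ah$ and $c=ag$ with $g,h\in\mm$. Since $M[ah]\,a=(Ma)[h]$, the inclusion is then $[a,g,h]$.
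\end{proof}

We call $V$, $Q/V$, $Q$ and the modules $V/uV$, for $0\neq u\in V$, the \emph{test modules}.

\begin{lemma}\label{table}
The sentence $[a,g,h]$ fails

1) in $V/uV$ if and only if $v(a)<v(u)<v(agh)$;

2) in $V$ if and only if $h=0$;

3) in $Q/V$ if and only if $g=0$;

4) in $Q$ if and only if $g=h=0$.
\end{lemma}
\begin{proof}
1) If $v(u)\leq v(a)$ then $N=0$. Otherwise $N\cong V/wV$, where $w=u/a\in\mm$. Comparing the generators of $N[h]$ and $Ng$, we see that the sentence fails exactly when
$$
\max\bigl(0,\,v(w)-v(h)\bigr)<\min\bigl(v(g),\,v(w)\bigr).
$$
As $v(g),v(h),v(w)$ are positive, this means $v(w)<v(gh)$.

In 2)--4) we have $N\cong M$. It remains to note that a nonzero element of $\mm$ acts injectively but not surjectively on $V$, surjectively but not injectively on $Q/V$, and bijectively on $Q$.
\end{proof}

In 1) only the product $gh$ matters. For nonzero $g,h$ the same is true in every module.

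\begin{lemma}\label{shift}
Let $N$ be a $V$-module, and suppose that $e\in\mm$ divides the nonzero elements $g$ and $h$. Then $N[h]\seq Ng$ if and only if $N[e]\seq N(gh/e)$.
\end{lemma}
\begin{proof}
We first claim that, whenever $k$ divides both $b$ and $c$,
$$
N[bk]\seq Nc\quad\Longleftrightarrow\quad N[b]\seq Nck.
$$
Assume the left inclusion and let $x\in N[b]$. Then $x\in Nc\seq Nk$, say $x=yk$. Now $y\in N[bk]\seq Nc$, so $x\in Nck$. Assume the right inclusion and let $x\in N[bk]$. Then $xk=yck$ for some $y\in N$. Hence $x-yc\in N[k]\seq N[b]\seq Nc$, so $x\in Nc$.

Since the value group is archimedean, $h=ek_1\cdots k_m$, where each $k_j$ divides $e$. The claim moves the factors $k_j$ from $h$ to $g$ one at a time.
\end{proof}

\begin{prop}\label{test}
Let $\si_0,\dots,\si_n$ be implications. If a $V$-module $M$ satisfies $\si_1,\dots,\si_n$ but not $\si_0$, then the same is true of some test module.
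\end{prop}
\begin{proof}
By Lemma~\ref{normal} we may assume that $\si_i=[a_i,g_i,h_i]$ for all $i$.

\smallskip
\emph{Case 1: all $g_i$ and $h_i$ are nonzero.} Put $s_i=v(a_i)$ and $t_i=v(a_ig_ih_i)$ for $0\leq i\leq n$. Let $\eps=v(e)>0$ be the least of all the values $v(g_i)$, $v(h_i)$ and all the positive differences between members of $\{s_0,t_0,\dots,s_n,t_n\}$. For a value $\ga=v(r)$, where $0\neq r\in V$, put
$$
D(\ga)=M[e]\cap Mr.
$$
These submodules decrease as $\ga$ grows. By Lemma~\ref{shift}, applied to $Ma_i$,
$$
M\models\si_i\quad\Longleftrightarrow\quad D\text{ is constant on }[s_i,\,t_i-\eps].
$$
Let $\ga$ be the greatest of $s_0,\,t_1-\eps,\dots,t_n-\eps$ for which $D(\ga)=D(s_0)$, and choose $u$ with $v(u)=\ga+\eps$. Since $\si_0$ fails in $M$, we have $s_0\leq\ga<t_0-\eps$. So $\si_0$ fails in $V/uV$ by Lemma~\ref{table}.

Suppose that some $\si_i$, $i\geq1$, also fails in $V/uV$, that is, $s_i<\ga+\eps<t_i$. Either $\ga=s_0$ or $\ga+\eps$ is one of the $t_j$. By the choice of $\eps$, therefore, $s_i$ cannot lie strictly between $\ga$ and $\ga+\eps$. Thus $s_i\leq\ga<t_i-\eps$. As $M\models\si_i$, we get $D(t_i-\eps)=D(\ga)=D(s_0)$, contrary to the choice of $\ga$. So $V/uV$ is as required.

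\smallskip
\emph{Case 2: $g_0$ and $h_0$ are nonzero.} Replace every zero among the $g_i,h_i$ by $w=a_0g_0h_0$. This weakens the sentences concerned, so Case~1 gives a module $V/uV$ which violates $\si_0$ and satisfies the new $\si_1,\dots,\si_n$. By Lemma~\ref{table} we have $v(u)<v(w)$, and for such $u$ the replacement does not affect truth in $V/uV$.

\smallskip
\emph{Case 3: $g_0h_0=0$.} Let $E$ be $Q/V$ if only $g_0$ is zero, $V$ if only $h_0$ is zero, and $Q$ if both are. Then $\si_0$ fails in $E$, so we are done unless some $\si_i$, $i\geq1$, fails in $E$ too. Fix such an $i$. Put $L=Ma_i$ and $N=Ma_0$, and choose $0\neq w\in a_i\mm$. Note that $Nw=Lr$ for $r=a_0w/a_i\in V$. Lemma~\ref{table} leaves three possibilities.

a) $g_0=g_i=0$ and $h_0\neq0$. Then $L[h_i]=0$. As $h_0$ divides a power of $h_i$, also $L[h_0]=0$. But $N[h_0]\neq0$ and $Nw\seq L$, so $N[h_0]\not\seq Nw$.

b) $h_0=h_i=0$ and $g_0\neq0$. Then $L=Lg_i$. As $g_0$ divides a power of $g_i$, also $L=Lg_0$. Hence $Nw=Ng_0w$, which gives $N=N[w]+Ng_0$. But $N\neq Ng_0$, so $N[w]\not\seq Ng_0$.

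c) $g_0=h_0=g_i=h_i=0$. Then $L=0$, hence $Nw=0$. But $N\neq0$, so $N[w]\not\seq Nw$.

In each case $M$ violates the sentence $\si_0'$ obtained from $\si_0$ by replacing zeros by $w$. By Case~2 some test module satisfies $\si_1,\dots,\si_n$ and violates $\si_0'$. It then violates the stronger sentence $\si_0$.
\end{proof}

\section{B\'ezout domains}\label{S-Bezout}

A domain $B$ is \emph{B\'ezout} if its finitely generated ideals are principal. Its localizations at prime ideals are then valuation domains. As in \cite{LPT}, we call $B$ \emph{effectively given} if it comes with an enumeration of its elements for which sums and products are computable, and equality and divisibility are decidable.

For such $B$ a generator $\gcd(r,s)$ of $rB+sB$ can be computed, by searching for an element $rx+sy$ which divides $r$ and $s$. Moreover the theory $T$ of all $B$-modules has a recursive set of axioms, so it is recursively enumerable.

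The only result on the model theory of modules that we quote is the Baur--Monk theorem.

\begin{fact}[see {\cite[Cor.~2.15]{Pre}}]\label{BM}
Over any ring, each sentence is equivalent in all modules $M$ to a Boolean combination of sentences of the form $|\phi(M)/(\phi(M)\cap\psi(M))|\geq k$, where $\phi,\psi$ are pp-formulae in one free variable and $k\geq2$.
\end{fact}

\begin{theorem}\label{main}
Let $B$ be an effectively given B\'ezout domain in which every nonzero prime ideal is maximal and has infinite residue field. Then the theory $T$ of all $B$-modules is decidable.
\end{theorem}
\begin{proof}
For a field this is the classical decidability of vector spaces, so assume that $B$ is not a field. For each maximal ideal $P$ the valuation domain $B_P$ then has exactly one nonzero prime ideal, so Section~\ref{S-val} applies to it. Since $T$ is recursively enumerable, it suffices to find a procedure which halts precisely on the sentences that hold in some $B$-module.

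\smallskip
\emph{Step 1: reduction to implications.} The quotients in Fact~\ref{BM} are $B$-modules. A nonzero $B$-module has a subquotient $B/P$ with $P$ maximal, so it is infinite. Hence each sentence is equivalent to a Boolean combination of implications. By searching through $T$ we can find such a combination in disjunctive normal form.

An implication holds in a direct sum if and only if it holds in every summand. So, if $\si$ is a conjunction of implications and $\tau_1,\dots,\tau_m$ are implications, then $\si\wedge\neg\tau_1\wedge\dots\wedge\neg\tau_m$ has a model if and only if each $\si\wedge\neg\tau_j$ has one. (For $m=0$ take the zero module.) It is thus enough to treat a sentence $\chi=\si\wedge\neg\tau$, with $\tau$ an implication.

\smallskip
\emph{Step 2: localization.} Localization is exact, so $\phi(M_P)=\phi(M)_P$ for every pp-formula $\phi$. Hence an implication holds in $M$ if and only if it holds in $M_P$ for all maximal $P$. By Proposition~\ref{test}, $\chi$ has a model if and only if, for some maximal $P$, it holds in a test module over $B_P$.

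\smallskip
\emph{Step 3: one maximal ideal.} Suppose that an oracle answers the questions `is $r\in P$?' for $r\in B$, and put $V=B_P$. We can then compare values of fractions, because for nonzero $r,s\in B$
$$
v(r)\leq v(s)\quad\Longleftrightarrow\quad r/\gcd(r,s)\notin P.
$$
Consider the following program, whose text does not depend on $P$. Rewrite $\chi$ in terms of basic sentences by Lemma~\ref{normal}. Using Lemma~\ref{table}, evaluate it in $V$, $Q/V$, $Q$, and then in $V/uV$ for each nonzero $u\in B$ in turn. Accept as soon as a model is found. Every principal ideal of $V$ has a generator in $B$, so all test modules are tried. By Step~2, $\chi$ has a model if and only if the program accepts for some $P$.

\smallskip
\emph{Step 4: removing the oracle.} Given a nonunit $p\in B$, run the program and answer the question `is $r\in P$?' as follows. Say yes if $p$ divides $r$, say no if $\gcd(p,r)$ is a unit, and otherwise abandon the run. These answers are correct for any maximal ideal containing $p$. So if the run accepts, then $\chi$ has a model.

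Conversely suppose that the program accepts for $P$. It has asked about finitely many elements $r$. For each of them outside $P$ choose $r'\in B$ with $1-rr'\in P$. These elements $1-rr'$, together with those $r$ which lie in $P$, generate a principal ideal $pB\seq P$. The run for $p$ receives the same answers as the run for $P$, so it accepts.

The required procedure dovetails the runs for all nonunits $p$, and halts when one of them accepts.
\end{proof}

The two motivating examples follow as in \cite[Thm.~3.7]{LPT}.

\begin{cor}
Let $A$ be $\Z$ or $\F_p[t]$, let $F$ be its field of fractions, and let $B$ be the integral closure of $A$ in an algebraic closure $\widetilde F$ of $F$. Then the theory of all $B$-modules is decidable.
\end{cor}
\begin{proof}
It is classical that $B$ is a B\'ezout domain (see \cite[Sect.~5]{DM}). Its nonzero prime ideals are maximal, because it is integral over $A$. Monic polynomials over $B$ split over $B$, so its residue fields are algebraically closed, hence infinite.

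By \cite[Thm.~7]{Rab} we may take $\widetilde F$ to be a computable field in which $F$ is computably embedded. Polynomials over $F$ can be factored effectively (by Kronecker's method for $\Q$, and by \cite{Len} and Gauss' lemma for $\F_p(t)$). So we can compute the minimal polynomial over $F$ of any element of $\widetilde F$. The element lies in $B$ if and only if this polynomial has its coefficients in $A$. Thus $B$ is a decidable subring of $\widetilde F$, and is therefore effectively given. Now apply Theorem~\ref{main}.
\end{proof}

\section{Conclusions}

The two algebraic hypotheses of Theorem~\ref{main} have separate roles. The size of the residue fields matters only in Step~1, where it removes finite invariants; for finite residue fields see \cite{GLT} and \cite{Gre}. The assumption on prime ideals is used only to obtain Proposition~\ref{test} for each $B_P$. The value groups may be discrete or dense, and need not be divisible.

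Proposition~\ref{test} does not extend to higher rank. Suppose that a valuation domain $V$ has a prime ideal $\mathfrak p$ with $0\neq\mathfrak p\neq\mm$, and choose $0\neq a\in\mathfrak p$ and $g\in\mm\setminus\mathfrak p$. The field of fractions $M$ of $V/\mathfrak p$ satisfies $Ma=0$ and $M=Mg\neq0$. A test module killed by $a$ is cyclic, so by Nakayama's lemma no test module has these properties. A proof along these lines of the more general results of \cite{GLPT} would therefore need a longer list of test modules.

\end{document}
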